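\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Self-Similarity and the Stages of Decay in Burgers' Turbulence\\
at Large Finite Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Burgers' equation at large but finite Reynolds number $\Rey$, with a
stationary Gaussian initial potential and an initial spectrum proportional to
$|k|^n$ at small $k$. For $n\ge2$ we prove explicit asymptotic formulas for the
energy and the energy spectrum, uniformly over all times with
$\log t\ge\varepsilon\Rey^2$. The spectrum remains self-similar, but its shape
drifts through a one-parameter family which joins Kida's spectrum to that of
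linear diffusion. Kida's law of decay acquires a viscous correction and ends at
$\log t=\Rey^2/4$. It is followed by a stage in which the energy is a lognormal
function of time. The linear law $t^{-3/2}$ sets in only at $\log t=3\Rey^2/4$,
and the velocity becomes Gaussian only at $\log t=\Rey^2$. We also find the
energy for $1<n<2$, where a $t^{-3/2}$ stage occurs if and only if $n>4/3$.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}
v_t+vv_x=\nu v_{xx}
\end{equation}
on the line, with a viscosity $\nu$ that is small but not zero. It is a classical
model of turbulence \cite{Burgers}. It also governs plane waves of intense
acoustic noise \cite{GMS}, where the Reynolds number is often large but always
finite.

Put $v=-\psi_x$, $\beta=1/2\nu$ and $L=\sqrt{2\nu t}=\sqrt{t/\beta}$. The
Hopf--Cole solution with initial potential $\psi_0$ is
\begin{equation}\label{HC}
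\psi(x,t)=\frac1\beta\log\frac{Z(x)}{\sqrt{2\pi}L},\qquad
Z(x)=\int g(a-x)\,e^{\beta\psi_0(a)}\,da,\qquad g(a)=e^{-a^2/2L^2}.
\end{equation}
The quantities of interest are the energy spectrum and the energy,
\begin{equation}
E(k,t)=\frac1{2\pi}\int\av{v(0,t)v(x,t)}e^{ikx}dx,\qquad
E(t)=\av{v^2}=\int E(k,t)\,dk .
\end{equation}

The initial potential is a centered stationary Gaussian process, and the initial
velocity has the spectrum
\begin{equation}
E_0(k)=|k|^n\,b_0(k),\qquad n>1 .
\end{equation}
Here $b_0\ge0$ is an even Schwartz function with $b_0(0)>0$. We choose units in
which $\av{\psi_0^2}=\av{v_0^2}=1$. The initial length scale and the nonlinear
time are then equal to one, and the initial Reynolds number is
$\Rey=1/\nu=2\beta$. Time will often be measured by
\begin{equation}
\tau=\frac{\log t}{\beta^2}=\frac{4\log t}{\Rey^2}.
\end{equation}
We write $\varphi$ and $\Phi$ for the density and the distribution function of a
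standard normal variable $\cN$. The sign $\simeq$ means that the ratio of the two
sides tends to one, and $\asymp$ that it stays between two positive constants.
The results are stated in sections~\ref{s:beyond} and~\ref{s:different} and
proved in section~\ref{s:work}.

\section{Summary of earlier predictions}

If the limit $\nu\to0$ is taken first, the spectrum at long times is self-similar,
with logarithmic corrections to dimensional analysis:
\begin{equation}\label{Kida}
E(k,t)\simeq\frac{l^3}{t^2}\tilde E_K(kl),\qquad
l\simeq\frac{t^{1/2}}{(\log t)^{1/4}},\qquad
E(t)\simeq\frac1{t\sqrt{\log t}} .
\end{equation}
The function $\tilde E_K$ is the Fourier transform of $(\xi P_K(\xi))'$, where
$P_K$ is even and
\begin{equation}\label{PK}
P_K(\xi)=\int\left[\frac{\Phi(\eta)}{\varphi(\eta)}
+\frac{\Phi(\xi-\eta)}{\varphi(\xi-\eta)}\right]^{-1}d\eta,\qquad \xi\ge0 .
\end{equation}
These laws go back to Kida \cite{Kida}, Gurbatov and Saichev \cite{GS} and
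Fournier and Frisch \cite{FF}. The underlying Poisson limit was proved by
Molchanov, Surgailis and Woyczynski \cite{MSW}. Aurell, Gurbatov and Simdyankin
\cite{AGS} confirmed (\ref{Kida}) numerically for $n>2$. The range $1<n<2$, where
the initial spectrum survives at very small $k$, is analyzed in
\cite{GSAFT,NGAS}. We follow the normalization of \cite{GSAFT}.

According to (\ref{Kida}) the Reynolds number decreases as $\Rey/\sqrt{\log t}$.
From this it was estimated in \cite{AGS}, following \cite{GS,GMS}, that the decay
turns linear at a time of order $\exp(\Rey^2)$. The linear stage itself is
understood when $t\to\infty$ at fixed $\nu$ \cite{GMS,AMS}. For short-range
correlations the velocity is then Gaussian and the energy decays as $t^{-3/2}$.

Less is known about the passage between the two limits. Models with independent
cells were studied at finite viscosity by Esipov and Newman \cite{EN}. The work
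closest to ours is that of Bouchaud and M\'ezard \cite{BM}. For independent values
of the potential they identified (\ref{HC}) with the partition function of a
random energy model \cite{Derrida}. They represented its frozen phase by a Poisson
sum with power-law weights, and observed that this phase must melt at long times.
For sums of independent exponentials, the thresholds for the law of large numbers
and for the central limit theorem were found in \cite{BKL,BBM}. They correspond to
$\tau=1$ and $\tau=4$. A freezing transition at finite viscosity has also been
predicted for the marginal exponent $n=1$ \cite{FLR}.

These results do not give the energy beyond the frozen phase. As we shall see, it
is then carried by events of exponentially small probability, which limit theorems
in distribution do not detect. The domination of averages by rare samples is known
in random energy models as pre-freezing \cite{Fyodorov}.

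\section{Beyond the inviscid predictions}\label{s:beyond}

The whole evolution can be expressed through one level $h=h(t,\beta)$. It is the
height at which a single maximum of $\psi_0$ contributes as much to $Z$ as all the
lower values together. We define $h\ge2$, an index $\alpha$ and a length $l$ by
\begin{equation}\label{hdef}
e^{\beta h-\beta^2/2}=\sqrt{\alpha\beta t}\;\Phi(h-\beta),\qquad
\alpha=\min(h/\beta,2),\qquad l=\sqrt{\frac t{\alpha\beta}} .
\end{equation}
For $\tau\ge\varepsilon>0$ and large $\beta$ the solution is unique, and
\begin{equation}\label{alphatau}
\alpha+o(1)=\begin{cases}\sqrt\tau,&\tau\le1,\\ (1+\tau)/2,&1\le\tau\le3,\\
2,&\tau\ge3.\end{cases}
\end{equation}
The energy will be given by
\begin{equation}\label{Estar}
E_*(t)=\frac{G(\alpha)}{\alpha^{5/2}}\,\frac{e^{\beta^2}}{(\beta t)^{3/2}}\,
\frac{\Phi(h-2\beta)}{\Phi(h-\beta)^2},\qquad
G(\alpha)=\begin{cases}\alpha(2-\alpha),&\alpha\le1,\\
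\Gamma(1+\alpha)\Gamma(3-\alpha),&\alpha\ge1.\end{cases}
\end{equation}
To describe the shape of the spectrum, let $g_\xi(\eta)=e^{-(\eta-\xi)^2/2\alpha}$
and
\begin{gather}
P_\alpha(\xi)=\int_0^\infty\frac{dp}{H(p)}\int\frac{d\eta}{\sqrt{2\pi}}\;
g_0\,g_\xi\,(g_0+pg_\xi)^{\alpha-2},\label{Pdef}\\
H(p)=\int\frac{d\eta}{\sqrt{2\pi}}(g_0+pg_\xi)^\alpha\quad(\alpha\le1),\qquad
H(p)=(1+p)^\alpha\quad(\alpha\ge1),\nonumber\\
\tilde E_\alpha(\kappa)=\frac\kappa{2\pi}\int\xi P_\alpha(\xi)\sin\kappa\xi\,d\xi .
\end{gather}

\begin{theorem}\label{t:main}
Let $n\ge2$ and $\varepsilon>0$. As $\beta\to\infty$, uniformly in
$t\ge\exp(\varepsilon\beta^2)$, we have $E(t)\simeq E_*(t)$ and
\begin{equation}\label{spec}
E(k,t)=l\,E_*(t)\left[\tilde E_\alpha(kl)+e(kl)\right],
\end{equation}
where the error satisfies
$\sup_{\kappa\neq 0}|e(\kappa)|/\kappa^2\to0$ and $\int|e(\kappa)|\,d\kappa\to0$.
\end{theorem}

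The error is thus small both in total energy and relative to the $k^2$ range. In
particular $E(k,t)/k^2$ tends, as $k\to0$, to a constant
\[
A(t)\simeq\frac{l^3E_*}{\pi}\int_0^\infty\xi^2P_\alpha(\xi)\,d\xi .
\]

Over any fixed number of decades in time, $\alpha$ changes by $o(1)$. The spectrum
is therefore self-similar at every stage, with a slowly drifting shape. As
$\alpha\to0$ the profile $P_\alpha$ tends to Kida's profile (\ref{PK}). For
$1\le\alpha\le2$ the integral over $p$ is elementary:
\begin{equation}\label{Pexp}
P_\alpha(\xi)=e^{-\xi^2/8}\int\varphi(s)\,
\frac{\sinh[(\alpha-1)\xi s/2\alpha]}{(\alpha-1)\sinh[\xi s/2\alpha]}\,ds ,
\end{equation}
understood as a limit at $\alpha=1$. At $\alpha=2$ this is $e^{-\xi^2/8}$, which
gives the diffusive spectrum $k^2e^{-2\nu k^2t}$.

Formula (\ref{Estar}) contains three laws of decay. For fixed $\tau$,
\begin{equation}\label{three}
E(t)\simeq\begin{cases}
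\dfrac1t\left(\dfrac1{\sqrt{\log t}}-2\nu\right),&0<\tau<1,\\[3ex]
\dfrac{\Gamma(1+\alpha)\Gamma(2-\alpha)}{\sqrt{2\pi}\,(\alpha\beta)^{(3+\alpha)/2}}
\;\dfrac1t\,\exp\left[-\dfrac{(\log t-\beta^2)^2}{8\beta^2}\right],&1<\tau<3,\\[3ex]
\dfrac{e^{\beta^2}}{(2\beta t)^{3/2}},&\tau>3,
\end{cases}
\end{equation}
with $\alpha=(1+\tau)/2$ in the second line. It also resolves the two transitions.
For fixed $s$,
\begin{equation}\label{windows}
E(t)\simeq\begin{cases}
\dfrac{\varphi(s)}{\Phi(s)}\,\dfrac1{\beta^2t},&\log t=\beta^2+2s\beta,\\[2ex]
\Phi(s)\,\dfrac{e^{\beta^2}}{(2\beta t)^{3/2}},&\log t=3\beta^2+2s\beta .
\end{cases}
\end{equation}

The first line of (\ref{three}) is Kida's law with a viscous correction. This law
and the profiles with $\alpha<1$ are what the picture of \cite{BM} leads one to
expect, and here they are proved for a continuous, correlated potential. The third
line is the linear stage. To our knowledge the second line, the threshold
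$\tau=3$, the crossovers (\ref{windows}) and the profiles (\ref{Pexp}) with
$\alpha<2$ are new.

In the middle stage the local exponent of decay is $(3+\tau)/4$, so it rises
linearly in $\log t$ from $1$ to $3/2$. This stage is not a narrow crossover. On a
logarithmic time axis it is twice as long as all the preceding evolution.

The energy of the middle stage is concentrated in a vanishing fraction of space.
This remains so even after the spectrum has reached its linear form.

\begin{theorem}\label{t:dist}
Let $n\ge2$, $\beta\to\infty$ and $\tau\to\tau_*$. If $1<\tau_*<4$, then
$v(x,t)/\sqrt{E(t)}\to0$ in probability. If $4<\tau_*\le\infty$, then
$v(x,t)/\sqrt{E(t)}$ converges in law to $\cN$.
\end{theorem}

The single time estimated in \cite{AGS} thus splits into three: $\exp(\Rey^2/4)$,
$\exp(3\Rey^2/4)$ and $\exp(\Rey^2)$. The theorems give no rate of convergence,
and they do not cover the earlier times $\log t=o(\Rey^2)$. They match the
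inviscid laws (\ref{Kida}) as $\tau\to0$.

\section{Different spectral exponents}\label{s:different}

For $1<n<2$ the correlations of the potential are not integrable. The initial
large eddies then carry an energy which eventually competes with $E_*$. In the
linearized equation this energy would be
\begin{equation}
E_{\rm lin}(t)=\int E_0(k)e^{-2\nu k^2t}dk\simeq
b_0(0)\,\Gamma\!\left(\frac{n+1}2\right)L^{-n-1}.
\end{equation}
The two contributions simply add.

\begin{theorem}\label{t:long}
Let $1<n<2$ and $\varepsilon>0$. As $\beta\to\infty$, uniformly in
$t\ge\exp(\varepsilon\beta^2)$, we have $E(t)\simeq E_*(t)+E_{\rm lin}(t)$.
\end{theorem}

At fixed $\tau$ the quantity $-\beta^{-2}\log(tE_{\rm lin})$ tends to
$(n-1)\tau/2$. The same quantity for $E_*$ tends to $0$, $(\tau-1)^2/8$ and
$\tau/2-1$ in the three stages. The large eddies therefore take over at
\begin{equation}
\tau_n=\begin{cases}(\sqrt n+\sqrt{n-1}\,)^2,&1<n\le4/3,\\
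2/(2-n),&4/3\le n<2.\end{cases}
\end{equation}
For $n\le4/3$ the lognormal stage leads directly to the final law $t^{-(n+1)/2}$.
For $n>4/3$ a $t^{-3/2}$ stage lies between them.

\section{Analytical work}\label{s:work}

We first express the velocity correlation exactly through the probability that two
Lagrangian points lie at a given distance from each other. This probability is
positive, so it can be found with small relative error even when it is
exponentially small. We compute it by conditioning on the height of the potential
at the two points. Until section~\ref{s:proof1} we only assume $n>1$.

\subsection{Normalizations and Gaussian estimates}

Write $X=\psi_0$. The letters $c,C$ denote positive constants which depend only on
$E_0$ and $\varepsilon$ and may change from line to line. The covariance $r$ of
$X$ is the Fourier transform of $|k|^{n-2}b_0(k)$. It is smooth, with
$r(0)=-r''(0)=1$, and
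\begin{equation}\label{rbounds}
1-r(u)\ge c\min(u^2,1),\quad 1+r(u)\ge c,\quad
|r(u)|+|ur'(u)|\le C(1+|u|)^{-\gamma}.
\end{equation}
Here $\gamma=n-1$, except that for $n=2$ the decay is rapid and we take
$\gamma=2$. Thus $\gamma>1$ when $n\ge2$. We put $R=\beta^{3/\gamma}$, so that
$|r|$ and $|r'|$ are at most $C\beta^{-3}$ beyond distance $R$. Note that $L$ is
exponentially large in $\beta^2$.

We use Mills' inequalities, with $s_-=\max(-s,0)$,
\begin{equation}\label{mills}
s_-\le\varphi(s)/\Phi(s)\le s_-+1,
\end{equation}
and the bound which follows from Rice's formula \cite{LLR},
\begin{equation}\label{rice}
\Pr(\max\nolimits_IX>y)\le C|I|\varphi(y)\qquad(|I|\ge1,\ y\ge1).
\end{equation}

Equation (\ref{hdef}) reads
$\log t=2\beta h-\beta^2-\log(\alpha\beta)-2\log\Phi(h-\beta)$. By (\ref{mills})
the right-hand side increases for $h\ge2$. Up to $O(\log\beta)$ it equals $h^2$
for $h\le\beta$, and $2\beta h-\beta^2$ for $h\ge\beta$. This gives uniqueness and
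(\ref{alphatau}). It also gives $h\ge2c_0\beta$ for some
$c_0=c_0(\varepsilon)\in(0,\frac12)$, so that $l\asymp L$.

Let $F_y(s)=e^{\beta s}\one_{s\le y}$ and
$m_j(y)=\av{F_y(\cN)^j}=e^{j^2\beta^2/2}\Phi(y-j\beta)$ for $j=1,2$. We shall need
three further quantities, each of which has two forms:
\begin{align}
z&=\sqrt{2\pi}\,L\,m_1(h)=\sqrt{2\pi/\alpha}\;\beta^{-1}e^{\beta h},\label{zdef}\\
N&=l\varphi(h)=\frac{\varphi(h-\beta)}{\alpha\beta\,\Phi(h-\beta)},\label{Ndef}\\
T&=e^{-2\beta h}m_2(h)=\varphi(h)\frac{\Phi(h-2\beta)}{\varphi(h-2\beta)}.\label{Tdef}
\end{align}
In these terms
\begin{equation}\label{Ealt}
E_*=\frac{G(\alpha)\,l\,T}{\alpha t}.
\end{equation}

To prove uniform statements it is enough to consider sequences with
$\beta\to\infty$ and $\alpha\to\alpha_*\in(0,2]$. All limits are taken along such
a sequence, and in limiting expressions we write $\alpha$ for $\alpha_*$. By
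(\ref{mills}),
\begin{equation}\label{NT}
N\to\frac{\max(1-\alpha,0)}\alpha,\qquad
\frac{\varphi(h)}{\beta T}\to2-\alpha .
\end{equation}

Let us derive (\ref{three}) and (\ref{windows}) from $E\simeq E_*$. For
$\alpha_*<2$ we have $E_*\simeq G(\alpha)N/[\alpha(2-\alpha)\beta t]$. The first
line of (\ref{three}) then follows from (\ref{NT}). For the second line insert
$h=h_0+(\log h_0)/2\beta+o(1/\beta)$, with $h_0=\beta(1+\tau)/2$, in
$N=l\varphi(h)$. The third line is read off from (\ref{Estar}). In the two windows
one has $h-\beta\to s$ and $h-2\beta\to s$, respectively.

Finally let $U=(X(a)+X(b))/2$ and $u=a-b$. The variance of $U$ is $(1+r(u))/2$, so
its density satisfies
\begin{equation}\label{dens}
\varphi_u(y)\le C\varphi(y)e^{-cy^2\min(u^2,1)} .
\end{equation}
Let $\pi_y$ be the probability measure with density $F_y^2\varphi/m_2(y)$. It is
the law of $2\beta+\cN$ conditioned to be at most $y$. By (\ref{mills}),
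\begin{equation}\label{conc}
\pi_y\{y':|y'-\min(y,2\beta)|>s\}\le2e^{-s^2/2}.
\end{equation}
Put $\Omega(u)=e^{-c\beta^2\min(u^2,1)}$. Applying (\ref{dens}) above the level
$c_0\beta/2$ and (\ref{conc}) below it, we get for $y\ge c_0\beta$
\begin{equation}\label{pair}
\av{F_y(X(a))F_y(X(b))}\le\av{e^{2\beta U}\one_{U\le y}}\le Cm_2(y)\Omega(u).
\end{equation}
Also $\int_{|u|\le R}\Omega(u)\,du\le C/\beta$.

\subsection{An exact formula for the correlations}

Define the random probability densities $\mu_x(a)=g(a-x)e^{\beta X(a)}/Z(x)$, and
let
\[
K(x,u)=\int\av{\mu_0(a)\mu_x(a-u)}\,da,\qquad D(x)=-\av{v(0,t)\psi(x,t)} .
\]
Then $K(x,\cdot)$ is a probability density, and $D'(x)=\av{v(0,t)v(x,t)}$.

\begin{lemma}\label{l:exact}
For all $\nu>0$ and $t>0$,
\begin{gather}
D(x)=-\int r'(u)\tanh\left(\frac{xu}{2L^2}\right)K(x,u)\,du,\label{Dex}\\
E(t)=-\frac1{2L^2}\int ur'(u)K(0,u)\,du.\label{Eex}
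\end{gather}
\end{lemma}

\begin{proof}
Differentiating $Z(x)=\int g(a)e^{\beta X(a+x)}da$ gives
$-v(0,t)=\int X'(a)\mu_0(a)\,da$. We apply Gaussian integration by parts, as is
customary for disordered systems, with $\av{X'(a)X(b)}=r'(a-b)$. It is legitimate
because $Z$ and, by Jensen's inequality, $1/Z$ have moments of all orders. Since
$r'(0)=0$,
\[
D(x)=\iint r'(a-b)\Av{\mu_0(a)\mu_x(b)-\beta\psi(x,t)\mu_0(a)\mu_0(b)}da\,db .
\]
The second term vanishes because $r'$ is odd. Hence $D(x)=\int r'(u)K(x,u)\,du$.
Exchanging $a$ and $b$ shows that $K(x,-u)=e^{xu/L^2}K(x,u)$. The odd part of $K$
in $u$ is therefore $-\tanh(xu/2L^2)$ times its even part, which gives
(\ref{Dex}). To obtain (\ref{Eex}), divide by $x$ and let $x\to0$, using that
$ur'(u)$ is bounded and that $K(x,\cdot)$ is continuous in $L^1$.
\end{proof}

\subsection{The size of the Hopf--Cole integral}

\begin{lemma}\label{l:law}
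For fixed $\xi$, the pair $(Z(0),Z(l\xi))/z$ converges in law to a pair
$(\zeta_0,\zeta_\xi)$. If $\alpha_*\ge1$, then $\zeta_0=\zeta_\xi=1$. If
$\alpha_*<1$, then
\begin{equation}\label{stable}
\av{e^{-s(\zeta_0+p\zeta_\xi)}}=
\exp\left[-\alpha^{-1}\Gamma(2-\alpha)H(p)s^\alpha\right]\qquad(s,p\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We first remove the distant points. Let $A$ be a large integer. By (\ref{rice})
and (\ref{NT}), outside an event of probability $C\sum_{j\ge A}e^{-cj^2}$ we have
$X(a)\le h+j^2/4\beta$ on $jL\le|a|\le(j+1)L$ for all $j\ge A$. By (\ref{mills}),
$m_1(h+j^2/4\beta)\le e^{j^2/4}m_1(h)$. The part of $Z(0)/z$ coming from $|a|>AL$,
truncated at these levels, thus has mean at most $C\sum_{j\ge A}e^{-j^2/4}$. This
part is therefore small in probability for large $A$, uniformly along the
sequence. By stationarity the same holds around $l\xi$.

Let $\alpha_*\ge1$. Then $N\to0$, so by (\ref{rice}) we have $X\le h$ on
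$[-AL,AL]$ with probability tending to one. It remains to treat
$\bar Z=\int g(a)F_h(X(a))\,da$, whose mean is $z$. For $|a-b|>R$ we use Nelson's
hypercontractive inequality \cite{Janson}. It states that
$\av{F(X(a))F(X(b))}\le\av{F(\cN)^{1+\rho}}^{2/(1+\rho)}$ if $F\ge0$ and
$|r(a-b)|\le\rho$. Take $\rho=C\beta^{-3}$. Then
$\av{F_h^{1+\rho}}\le e^{2\rho\beta^2}m_1(h)$ and $m_1(h)\ge1$, so the right-hand
side is at most $(1+C/\beta)m_1(h)^2$. For $|a-b|\le R$ we use (\ref{pair}).
Altogether
\[
\av{\bar Z^2}/z^2\le1+C/\beta+C\beta LT .
\]
If $\alpha_*<2$, then $\beta LT\asymp N\to0$. If $\alpha_*=2$, then
$\beta LT\le Ce^{3\beta^2/2-\beta h}\to0$. Hence $\bar Z/z\to1$.

Let $\alpha_*<1$. We use the Poisson theorem for high local maxima
\cite[Ch.~9]{LLR}, which is also the basis of \cite{MSW}. It applies to smooth
processes with $r(u)\log u\to0$. If $h\to\infty$ and
$le^{-h^2/2}/2\pi\to\Lambda$, it states that the points $(a_i/l,\,h(X(a_i)-h))$,
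where $a_i$ are the local maxima, converge to a Poisson process of intensity
$\Lambda e^{-s}d\eta\,ds$. In the variables $\eta_i=a_i/l$ and
$w_i=\beta(X(a_i)-h)$ the limiting intensity is, by (\ref{NT}),
\begin{equation}\label{intensity}
(1-\alpha)e^{-\alpha w}\,dw\,d\eta/\sqrt{2\pi}.
\end{equation}
The set where $X\le h-A/\beta$ contributes to $Z/z$ a mean
$m_1(h-A/\beta)/m_1(h)\le e^{-(1-\alpha)A}$, by (\ref{mills}).

On the remaining set we need the curvature. The variable $X''(a)+X(a)$ is
independent of $X(a)$, and has some variance $\lambda>0$. For small $\delta>0$
apply Rice's bound to the processes $X\pm\delta(X''+X)$, whose variance is
$1+\lambda\delta^2$. Since $L\varphi(h)\le C$, with probability tending to one
\[
X+\delta|X''+X|\le(1+\lambda\delta^2)h\qquad\text{for }|a|\le2AL .
\]
Wherever $X>h-A/\beta$ in this range, it follows that $|X''+h|\le C\delta h$.
As $\delta$ is arbitrary, $X''\simeq-h$ uniformly there. Each component of the set
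$\{X>h-A/\beta\}$ is thus a short interval containing exactly one local maximum.
By (\ref{zdef}), the integral of $e^{\beta X}$ over it is
$(1+o(1))\,ze^{w_i}\Pr(\cN^2<2(w_i+A))$.

Passing to the limit, and then letting $A\to\infty$, we find
$\zeta_\xi=\sum_ie^{w_i}g_\xi(\eta_i)$, summed over the Poisson process
(\ref{intensity}). The series converges because $\alpha<1$. The Laplace functional
of the Poisson process and the identity
$\int\alpha e^{-\alpha w}(1-e^{-se^w})\,dw=\Gamma(1-\alpha)s^\alpha$ give
(\ref{stable}).
\end{proof}

Since $Z$ appears in denominators, we also need to know that it is rarely small.

\begin{lemma}\label{l:neg}
Let $I$ be an interval of length $L/2$, and $M=\int_Ie^{\beta X}$. For every $p>0$
and large $\beta$ we have $\av{(z/M)^p}\le C_p$.
\end{lemma}

\begin{proof}
Keep only $J\asymp L/R$ blocks $I_j\subset I$ of length $R$, separated by gaps of
length $R$. Let $\tilde X$ consist of independent copies of $X$ on these blocks,
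and let $\tilde M$ be the corresponding integral.

Kahane's inequality \cite{Kahane} states that $\av{F(\int e^{Y-\av{Y^2}/2})}$
increases with the covariance kernel of the centered Gaussian field $Y$, for
convex $F$ of at most polynomial growth. On the blocks, the covariance of $X$ is
at most that of $\tilde X+\sqrt\rho\,\cN$, with $\rho=C\beta^{-3}$ and $\cN$
independent. Taking $F(s)=(s+\delta)^{-p}$ and $\delta\to0$, we get
$\av{M^{-p}}\le e^{p(p+1)\beta^2\rho/2}\av{\tilde M^{-p}}$. It is thus enough to
treat $\tilde M$.

For $0\le\lambda\le c_0\beta^2$ put $y=h-\lambda/\beta\ge c_0\beta$ and
$V_j=z^{-1}\int_{I_j}F_y(\tilde X)$. By (\ref{pair}), (\ref{zdef}) and
$m_2(y)\le e^{\beta y}m_1(y)$,
\[
\av{V_j^2}\le\frac{CR\,m_2(y)}{\beta z^2}\le C_1e^{-\lambda}\av{V_j}.
\]
By (\ref{mills}), $J\av{V_j}\ge c\,m_1(y)/m_1(h)\ge c\,e^{-(1-c_0/2)\lambda}$.
For $s=e^\lambda/C_1$ we have
$\av{e^{-sV_j}}\le1-s\av{V_j}+s^2\av{V_j^2}/2\le e^{-s\av{V_j}/2}$. Hence
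\[
f(s):=\av{e^{-s\tilde M/z}}\le\exp(-cs^{c_0/2})\qquad
\text{for }1/C_1\le s\le s_1=e^{c_0\beta^2}/C_1 .
\]
For larger $s$ a crude bound suffices. By Jensen's inequality
$\tilde M\ge JRe^{\beta\bar X}$, where the average $\bar X$ of $\tilde X$ has
variance at most one. Also $z\le CJRe^{\beta^2/2}$. Therefore
$f(s)\le s^{-2p-2}e^{C_p\beta^2}$, and for $s>s_1$
\[
f(s)\le\sqrt{f(s_1)f(s)}\le C_ps^{-p-1}.
\]
The claim follows from
$\av{(z/\tilde M)^p}=\Gamma(p)^{-1}\int_0^\infty s^{p-1}f(s)\,ds$.
\end{proof}

\subsection{Two points near the same maximum}

Fix $a$ and $b$, with $u=a-b$ and $U$ as before. The quantity to be averaged in
$K$ is, by (\ref{zdef}),
\begin{equation}\label{Q}
Q=\mu_0(a)\mu_x(b)=\frac{\alpha\beta^2}{2\pi}\,g(a)g(b-x)\,e^{2\beta(U-h)}\,
\frac{z^2}{Z(0)Z(x)} .
\end{equation}
Conditioned on $U=y$, the potential has the law of
\begin{equation}\label{cond}
X_y(q)=X(q)+(y-U)\rho(q),\qquad\rho(q)=\frac{r(q-a)+r(q-b)}{1+r(u)} .
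\end{equation}
We write $\av{\cdot}_y$ for the conditional average.

\begin{lemma}\label{l:dom}
For all $x$ and $u$, $\;K(x,u)\le C\beta^2lT\,\Omega(u)\,e^{-c(x+u)^2/L^2}$.
\end{lemma}

\begin{proof}
Each of $[-L,L]$ and $[x-L,x+L]$ contains an interval of length $L/2$ at distance
at least $R$ from $a$ and $b$. There
$\beta|X_y-X|\le C\beta^{-2}(|y|+|U|)$. Lemma~\ref{l:neg} and H\"older's
inequality give, for every $p>0$,
\begin{equation}\label{far}
\Av{\left(z^2/Z(0)Z(x)\right)^p}_y\le C_pe^{C_p|y|/\beta}.
\end{equation}

For a second bound keep in $Z(0)$ only the points within $1/\beta$ of $a$, and in
$Z(x)$ only those within $1/\beta$ of $b$. Jensen's inequality gives
$Q\le C\beta^2e^{-\Delta}$, where
\[
\Delta=\frac{\beta^2}2\int_{-1/\beta}^{1/\beta}
\left[X(a+s)+X(b+s)-X(a)-X(b)\right]ds .
\]
The terms linear in $s$ cancel, so $\Delta$ is Gaussian with standard deviation at
most $C/\beta$. Its mean given $U=y$ is then $O(|y|/\beta)$.

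Write $Q=Q^\theta Q^{1-\theta}$ with $0\le\theta\le1$. Use (\ref{Q}) and
(\ref{far}) for the first factor and the second bound for the other. The
Cauchy--Schwarz inequality gives
\[
\av Q_y\le C\beta^2e^{C|y|/\beta}\left[g(a)g(b-x)e^{2\beta(y-h)}\right]^\theta .
\]
We choose $\theta=c_0/2$ if $y>h$ and $h\le3\beta$, and $\theta=1$ otherwise. Then
\begin{equation}\label{Qdom}
\av Q_y\le C\beta^2[g(a)g(b-x)]^{c_0/2}\,\omega(y),\qquad
\omega(y)=e^{C|y|/\beta+2\theta\beta(y-h)} .
\end{equation}

On $y\le h$ we have $\omega\varphi\,dy=Te^{C|y|/\beta}\pi_h(dy)$. By (\ref{conc})
this has total mass at most $CT$, of which at most $CTe^{-c\beta^2}$ lies below
$c_0\beta$. On $y>h$ we have
\begin{equation}\label{upper}
\int_h^\infty\omega\varphi\,dy\le CT\,(2-\alpha+1/\beta).
\end{equation}
Indeed, for $h\le3\beta$ the integral is at most $C\varphi(h)/\beta$, because
$2\theta\beta\le h/2$, and we apply (\ref{Tdef}) and (\ref{mills}). For $h>3\beta$
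it is at most $CT\int_{3\beta}^\infty e^{Cy/\beta}\varphi(y-2\beta)\,dy$.

With (\ref{dens}) we conclude that $\int\omega\varphi_u\,dy\le CT\Omega(u)$.
Integrating (\ref{Qdom}) over $a$, with $b=a-u$, proves the lemma.
\end{proof}

\begin{lemma}\label{l:lim}
For fixed $\xi$ and $\delta$,
\[
\frac{K(l\xi,\delta/\beta)}{\beta^2lT}\to
G(\alpha)P_\alpha(\xi)\sqrt{\frac\alpha{4\pi}}\,e^{-\alpha\delta^2/4}.
\]
\end{lemma}

\begin{proof}
Put $x=l\xi$, $u=\delta/\beta$, $a=m+u/2$, $b=m-u/2$ and $m=l\eta$, with $\eta$
fixed. Let $y/\beta\to\alpha$, and write $w=\beta(y-h)$. The variance of $U$ is
$1-\delta^2/4\beta^2+o(\beta^{-2})$, so
\begin{equation}\label{ratio}
\varphi_u(y)/\varphi(y)\to e^{-\alpha^2\delta^2/8}.
\end{equation}
We evaluate $Z$ for the field (\ref{cond}), treating separately the near region
$|q-m|\le2R$ and the far region $|q-m|>2R$.

In the near region write $X_y-y=-y(1-\rho)+(X-U\rho)$. For $q=m+\sigma/\beta$,
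Taylor's formula gives
\[
\beta(X_y(q)-y)=\sigma X'(m)+\alpha\left(\frac{\delta^2}8-\frac{\sigma^2}2\right)+o(1)
\]
in probability, uniformly for bounded $\sigma$. Large $\sigma$ is controlled as
follows. By (\ref{rbounds}), $1-\rho(q)\ge c\min((q-m)^2,1)-C/\beta^2$. For
$|q-m|\le1$ we have $\beta(X-U\rho)=\sigma X'(m)+O((1+\sigma^2)/\beta)$, with a
random constant which is bounded in probability. For $1\le|q-m|\le2R$ we have
$\max|X-U\rho|=o(\beta)$ in probability, by (\ref{rice}). Laplace's method
therefore applies, and in probability
\[
\int_{|q-m|\le2R}e^{\beta X_y}dq\simeq z\,e^{w+\Theta},\qquad
\Theta=\frac{\alpha\delta^2}8+\frac{X'(m)^2}{2\alpha}.
\]
On this region the kernels $g(q)$ and $g(q-x)$ tend uniformly to $g_0(\eta)$ and
$g_\xi(\eta)$.

In the far region, replacing $X_y$ by $X$ changes $e^{\beta X_y}$ by a uniform
factor $1+o(1)$. The same is true of replacing $X$ by $X-X'(m)r'(m-\cdot)$, which
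is independent of $X'(m)$. For the unconditioned field the near region contributes
only $e^{o(\beta^2)}=o(z)$ in probability. By Lemma~\ref{l:law} the far parts of
$Z(0)/z$ and $Z(x)/z$ thus converge to $(\zeta_0,\zeta_\xi)$, jointly with $X'(m)$
and independently of it. The bound (\ref{far}) gives uniform integrability, so we
may take averages in (\ref{Q}).

Let $\alpha_*<2$, and fix $w$. By (\ref{NT}),
$\varphi(y)\,dy\simeq(2-\alpha)Te^{-\alpha w}dw$. Since
$\varphi(y)\le\varphi(h)e^{-\alpha w}$, the bounds (\ref{dens}) and (\ref{Qdom})
supply a majorant which is Gaussian in $\eta$ and decays exponentially in $|w|$.
Hence
\[
\frac K{\beta^2lT}\to\frac{\alpha(2-\alpha)}{2\pi}e^{-\alpha^2\delta^2/8}
\iint\Av{\frac{g_0g_\xi\,e^{(2-\alpha)w}}
{(\zeta_0+g_0e^{w+\Theta})(\zeta_\xi+g_\xi e^{w+\Theta})}}dw\,d\eta .
\]
Substitute $\lambda=e^{w+\Theta}$, and use
$\av{e^{-(2-\alpha)\Theta}}=\sqrt{\alpha/2}\,e^{-\alpha(2-\alpha)\delta^2/8}$. The
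limit becomes $\sqrt{\alpha/4\pi}\,e^{-\alpha\delta^2/4}\,\mathcal I$, with
\[
\mathcal I=\alpha(2-\alpha)\int\frac{d\eta}{\sqrt{2\pi}}\int_0^\infty
\Av{\frac{g_0g_\xi\,\lambda^{1-\alpha}}
{(\zeta_0+g_0\lambda)(\zeta_\xi+g_\xi\lambda)}}d\lambda .
\]
Write the two denominators as Laplace integrals, in variables $s$ and $ps$, and
integrate over $\lambda$. This gives
\[
\mathcal I=\alpha\Gamma(3-\alpha)\int_0^\infty\!dp
\int_0^\infty\! s^{\alpha-1}\av{e^{-s(\zeta_0+p\zeta_\xi)}}ds
\int\frac{d\eta}{\sqrt{2\pi}}\,g_0g_\xi(g_0+pg_\xi)^{\alpha-2}.
\]
By Lemma~\ref{l:law} the integral over $s$ equals $1/[\Gamma(2-\alpha)H(p)]$ for
$\alpha<1$, and $\Gamma(\alpha)/H(p)$ for $\alpha\ge1$. In both cases
$\mathcal I=G(\alpha)P_\alpha(\xi)$.

Let $\alpha_*=2$. The range $y>h$ is negligible by (\ref{upper}). On $y\le h$ we
have $e^{2w}\varphi(y)\,dy=T\pi_h(dy)$. Under $\pi_h$, $y/\beta\to2$ in
probability by (\ref{conc}). Also $w\to-\infty$ in probability, since
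(\ref{mills}) gives $\pi_h\{w>-A\}\le A(2-\alpha)+o(1)\to0$ for each $A$. The near
region is therefore negligible, and $\av{z^2/Z(0)Z(x)}_y\to1$ in
$\pi_h$-probability. The bounds (\ref{conc}) and (\ref{far}) justify integration
over $y$ and $\eta$. With (\ref{Q}) and (\ref{ratio}) we get
\[
\frac K{\beta^2lT}\to\frac1\pi e^{-\delta^2/2}\int g_0g_\xi\,d\eta
=2e^{-\xi^2/8}\,\frac{e^{-\delta^2/2}}{\sqrt{2\pi}} .
\]
This is the claim, because $G(2)=2$.
\end{proof}

\subsection{The profiles}\label{s:profiles}

We have $H(p)\ge c(1+p)^\alpha$. The integrand in (\ref{Pdef}) is therefore at
most $C(1+p)^{-2}g_0g_\xi\min(g_0,g_\xi)^{\alpha-2}$. Hence $P_\alpha(\xi)$ is
jointly continuous on $(0,2]\times\mathbb R$, and direct evaluation gives
$P_\alpha(0)=1$. Lemmas~\ref{l:dom} and~\ref{l:lim} imply
$P_\alpha(\xi)\le Ce^{-c\xi^2}$, uniformly for $\alpha$ bounded away from zero.
Formula (\ref{Pexp}) follows by the substitution $p\mapsto1/(1+p)$ and the shift
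$\eta=s+\xi/2$.

To take $\alpha\to0$, substitute $p=e^\sigma g_0(\eta)/g_\xi(\eta)$. Then
\[
P_\alpha(\xi)=\iint\varphi(\eta)\,
\frac{e^\sigma(1+e^\sigma)^{\alpha-2}}{H(p)}\,d\sigma\,d\eta .
\]
Here $H\ge1$ and $p^\alpha\to\varphi(\eta)/\varphi(\xi-\eta)$. For $\xi>0$ it
follows that
$H\to\Phi(\eta)+\varphi(\eta)\Phi(\xi-\eta)/\varphi(\xi-\eta)$. Dominated
convergence gives $P_\alpha\to P_K$.

\subsection{Energy and spectrum}\label{s:proof1}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Split (\ref{Dex}) as $D=D_1+D_2$, according to whether $|u|\le1$ or $|u|>1$. By
(\ref{Ealt}), $\beta^2lT/(L^2E_*)\asymp\beta^3$. Lemma~\ref{l:dom} then gives
\[
\frac{|D_1(l\xi)|}{l|\xi|E_*}\le Ce^{-c\xi^2}\beta^3\int u^2e^{-c\beta^2u^2}du
\le Ce^{-c\xi^2}.
\]
Put $u=\delta/\beta$ and apply Lemma~\ref{l:lim}. The Gaussian density in that
lemma has variance $2/\alpha$, so dominated convergence gives
\begin{equation}\label{D1}
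\frac{D_1(l\xi)}{l\xi}\simeq\frac{\beta^2lT}{2L^2\beta^3}\,\frac2\alpha\,
G(\alpha)P_\alpha(\xi)=E_*P_\alpha(\xi).
\end{equation}
The same computation at $\xi=0$ shows that $|u|\le1$ contributes $(1+o(1))E_*$ to
(\ref{Eex}). The rest of (\ref{Eex}) is at most
$CE_*\beta^3e^{-c\beta^2}\int|ur'(u)|\,du$. The last integral is finite for
$n\ge2$, so $E\simeq E_*$.

For $D_2$ we use $|\tanh s|\le\min(1,|s|)$. Considering $|u|\le l$ and $|u|>l$
separately, we find
\[
\int|\xi|\min\left(1,\frac{|\xi u|}l\right)e^{-c(\xi+u/l)^2}d\xi\le\frac{C|u|}l .
\]
Lemma~\ref{l:dom} therefore gives
\[
\int|\xi|\frac{|D_2(l\xi)|}{lE_*}\,d\xi\le C\beta^3e^{-c\beta^2}\int|ur'(u)|\,du\to0 .
\]
Together with (\ref{D1}) this shows that
\begin{equation}\label{L1}
\int|\xi|\left|\frac{D(l\xi)}{lE_*}-\xi P_\alpha(\xi)\right|d\xi\to0 .
\end{equation}
The odd function $D$ is integrable and $D'$ is the velocity correlation. Hence
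$E(k,t)=(k/2\pi)\int D(x)\sin kx\,dx$. Since $|\sin\kappa\xi|\le|\kappa\xi|$,
(\ref{L1}) gives $\sup|e(\kappa)|/\kappa^2\to0$.

The functions $E(\kappa/l,t)/lE_*$ are nonnegative and converge pointwise to
$\tilde E_\alpha$, and their integrals $E/E_*$ tend to one. By Fatou's lemma
$\tilde E_\alpha$ is integrable. Fourier inversion gives
$\xi P_\alpha(\xi)=\int\tilde E_\alpha(\kappa)\kappa^{-1}\sin\kappa\xi\,d\kappa$,
and letting $\xi\to0$ we get $\int\tilde E_\alpha=P_\alpha(0)=1$. Scheff\'e's
lemma now gives $\int|e|\to0$.

So far $\tilde E_\alpha$ has been evaluated at $\alpha_*$. By
section~\ref{s:profiles} and Scheff\'e's lemma it is continuous in $\alpha$ in
both norms. We may therefore replace $\alpha_*$ by the running value of $\alpha$.
\end{proof}

\subsection{Distribution of the velocity}

\begin{proof}[Proof of Theorem~\ref{t:dist}]
Let $f(a)=ag(a)/L$ and $S=\int f(a)e^{\beta X(a)}da$. Then $\int f=0$,
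$\int f^2=\sqrt\pi L/2$ and $v(0,t)=-S/(\beta LZ(0))$. Since $\alpha_*>1$, we have
$Z(0)/z\to1$. By Theorem~\ref{t:main} it is thus enough to study $S/\Sigma$, where
\[
\Sigma^2=\beta^2L^2z^2E_*=\frac{2\pi G(\alpha)}{\alpha^{5/2}}\,\frac{Lm_2(h)}\beta .
\]
Expansion in Hermite polynomials gives
$|{\rm Cov}(F(X(a)),F(X(b)))|\le|r(a-b)|\av{F^2}$. Since $r$ is integrable, for
any weight $f_1$
\begin{equation}\label{geb}
{\rm Var}\int f_1(a)F(X(a))\,da\le C\av{F^2}\int f_1^2 .
\end{equation}

Let $1<\tau_*<4$. Then $\sqrt{\tau_*}<\alpha_*$, and we take $y=y_0\beta$ with
$y_0$ strictly between these two numbers. The part of $S$ from $|a|>\beta^2L$ is
$o(\Sigma)$ in mean absolute value. By (\ref{rice}), $X\le y$ on $|a|\le\beta^2L$
with probability tending to one. There we may replace $e^{\beta X}$ by $F_y(X)$.
The resulting integral has mean zero, and by (\ref{geb}) its variance is at most
$CLm_2(y)$. By (\ref{conc}), $m_2(y)/m_2(h)\le2e^{-c\beta^2}$. Hence
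$S/\Sigma\to0$ in probability.

Let $\tau_*>4$, so that $\Sigma^2\simeq\pi Le^{2\beta^2}/(\sqrt2\,\beta)$.
Laplace's method gives
\[
\av{S^2}=e^{\beta^2}\iint f(a)f(b)\left(e^{\beta^2r(a-b)}-1\right)da\,db
\simeq\Sigma^2 .
\]
Fix $\delta>0$ with $4+4\delta<\tau_*$, and put $y=(2+\delta)\beta$. Then
$e^{\beta(y+1)}\le\Sigma e^{-c\beta^2}$. Let $F(s)$ be $e^{\beta s}$ multiplied by
a smooth cut-off which falls from $1$ to $0$ on $[y,y+1]$, and let
$S_F=\int fF(X)$. By (\ref{geb}),
$\av{(S-S_F)^2}\le CLe^{2\beta^2}\Phi(-\delta\beta)=o(\Sigma^2)$.

We use the second-order Poincar\'e inequality \cite{NPR}. For a centered smooth
functional $S_F$ with variance $s^2$, the Wasserstein distance from $S_F/s$ to
$\cN$ is at most
\[
Cs^{-2}\av{\|\mathcal D^2S_F\|_{\rm op}^4}^{1/4}\av{\|\mathcal DS_F\|^4}^{1/4},
\]
where $\mathcal D$ is the Malliavin derivative. Convolution with $r$ is bounded on
$L^2$. Hence
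\[
\|\mathcal D^2S_F\|_{\rm op}\le C\sup|F''|\le C\beta^2e^{\beta(y+1)},\qquad
\|\mathcal DS_F\|^2\le C\int f^2F'(X)^2 .
\]
The last integral has mean at most $C\beta^3\Sigma^2$. By (\ref{geb}) its variance
is at most $C\beta^5e^{2\beta(y+1)}\Sigma^2\le C\Sigma^4$. The distance is
therefore at most $C\beta^{7/2}e^{\beta(y+1)}/\Sigma$, which tends to zero.
\end{proof}

\subsection{Slowly decaying correlations}

\begin{proof}[Proof of Theorem~\ref{t:long}]
Now $\gamma=n-1<1$. Let $R_1=e^{c_1\beta^2}$, with $c_1>0$ so small that
$R_1=o(L)$ and that $c_1$ is less than half the constant in the exponent of
$\Omega$ in Lemma~\ref{l:dom}. As in section~\ref{s:proof1}, the range
$|u|\le R_1$ contributes $(1+o(1))E_*$ to (\ref{Eex}). It remains to treat
$|u|>R_1$.

Let $\alpha_*\le1$. This range contributes at most $CL^{-2}R_1^{-\gamma}$, because
$K(0,\cdot)$ is a probability density. On the other hand
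$E_*\asymp N/\beta t\ge L^{-2}e^{-o(\beta^2)}$, by (\ref{Ndef}). Both this
contribution and $E_{\rm lin}\asymp L^{-2-\gamma}$ are therefore $o(E_*)$.

Let $\alpha_*>1$, so that $z^2\simeq2\pi L^2e^{\beta^2}$. The Cameron--Martin
formula gives
\[
\av{\mu_0(a)\mu_0(b)}=g(a)g(b)\,e^{\beta^2(1+r(u))}\av{\hat Z^{-2}},
\]
where $\hat Z$ is $Z(0)$ computed for the potential
$X+\beta r(\cdot-a)+\beta r(\cdot-b)$. Take any sequence of pairs $a,b$ with
$|u|>R_1$. At distance more than $R$ from $a$ and $b$, the shift changes
$e^{\beta X}$ by a factor $1+O(1/\beta)$. The two remaining intervals contribute
at most $e^{(1+o(1))\beta^2}$ in probability, with or without the shift. This is
$o(z)$ because $h\ge\alpha\beta$.

By Lemma~\ref{l:law} we get $\hat Z/z\to1$, and Lemma~\ref{l:neg} gives uniform
integrability as in (\ref{far}). Thus $\av{z^2\hat Z^{-2}}\to1$ uniformly in $a$
and $b$. Consequently, uniformly for $|u|>R_1$,
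\[
K(0,u)\simeq K_0(u):=\frac{e^{-u^2/4L^2}}{2\sqrt\pi L}.
\]
Parseval's identity and an integration by parts give
\[
E_{\rm lin}=-\int r''K_0\,du=-\frac1{2L^2}\int ur'(u)K_0(u)\,du .
\]
By (\ref{rbounds}), $L^{-2}\int|ur'|K_0\,du\le CL^{-2-\gamma}\le CE_{\rm lin}$.
The part of this integral with $|u|\le R_1$ is at most
$CL^{-3}R_1^{1-\gamma}=o(E_{\rm lin})$. Hence $|u|>R_1$ contributes
$(1+o(1))E_{\rm lin}$ to (\ref{Eex}).
\end{proof}

\end{document}
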